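\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\np}{\mathrm{np}}
\newcommand{\dps}{\mathrm{dp}}
\newcommand{\emb}{\trianglelefteq}
\newcommand{\half}{\tfrac12}
\newcommand{\fs}[1]{\mathsf{#1}}
\newcommand{\ack}{\fs{ack}}
\newcommand{\su}{\fs{s}}
\newcommand{\ze}{\fs{0}}

\title{Proving Almost-Sure Termination of Probabilistic Term Rewriting
Using Simplification Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simplification Orders for Probabilistic Term Rewriting}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
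Dershowitz's theorem on simplification orders is the foundation of the path orders
used to prove termination of term rewriting. We prove its probabilistic
counterpart. In particular, a total monotonic order on distributions of terms is
sound for almost-sure termination if and only if it does not orient a biased random
walk. As a consequence, every ground-total reduction order, e.g., the lexicographic
path order or the Knuth--Bendix order, extends to a criterion for almost-sure
termination of full rewriting, with no restriction on duplication or overlaps.
For innermost rewriting, we also show that the probabilistic dependency pair
framework can use arbitrary classical reduction pairs.
\end{abstract}

\section{Introduction}

Termination proofs for term rewrite systems (TRSs) mostly rely on two kinds of
orders. One kind interprets terms as numbers. The other consists of
\emph{simplification orders}, such as the recursive and lexicographic path orders
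(RPO, LPO) \cite{Der82,KL80} and the Knuth--Bendix order (KBO) \cite{KB70}.
These rest on a theorem of Dershowitz \cite{Der79,Der82}: a monotonic order that
puts every term above its subterms is automatically well founded. Path orders cope
with nested recursion and duplication far beyond the reach of polynomials.

\emph{Probabilistic term rewrite systems} (PTRSs) \cite{BK02,BG05} model randomized
algorithms on algebraic data types. A PTRS is \emph{almost-surely terminating}
(AST) if it terminates with probability $1$, no matter how redexes and rules are
chosen. Avanzini, Dal Lago, and Yamada \cite{ADY20} extended the interpretation
method to PTRSs. Kassing and Giesl \cite{KG23} gave a criterion for AST based on
multilinear polynomials, and adapted dependency pairs (DPs) \cite{AG00} to innermost
rewriting with PTRSs. Their framework has since been made complete \cite{KDG24} and
extended to full rewriting \cite{KG26} and to expected runtimes \cite{KSG25}.
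There are also criteria that transfer AST from innermost to full rewriting
\cite{KG25}, and techniques that disprove AST by embedding random walks
\cite{KNSG26}.

Apart from a subterm criterion for innermost rewriting \cite{KG26}, all of these
works compare the sides of probabilistic rules by interpreting them in an algebra
with an expectation operator. In practice, this means polynomials or matrices.
Moreover, the results on full rewriting in \cite{KG25,KG26} exclude duplicating
rules, unless the start terms are restricted. How to extend the other classical
orders is left open in \cite{KG23} and again in \cite{KDG24}, because it is unclear
what the expected value of a term should be.

There is also a second obstacle. No useful order on distributions is well founded,
since the rule $\fs{a}\to\{\half:\fs{a},\half:\fs{b}\}$ already yields an infinite
descending sequence. On the other hand, well-foundedness on single terms does not
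imply AST. The known proof rules for probabilistic programs avoid this problem by
using one real-valued supermartingale \cite{MMKK18,MS25}, or finitely many in
lexicographic order \cite{ACN18}, together with an explicit progress condition.

We overcome both obstacles with the following results.
\begin{itemize}
\item[$\bullet$] We prove a probabilistic version of Dershowitz's theorem
(Thm.~\ref{thm:main}). Besides the subterm property, it needs only one further
local inequality. No well-foundedness or minimal amount of decrease is assumed.
\item[$\bullet$] For total orders, these conditions are also necessary.
Biased random walks are thus the \emph{only} reason why a total monotonic order can
be unsound for AST (Thm.~\ref{thm:char}).
\item[$\bullet$] We use the theorem to lift every ground-total reduction order to
PTRSs (Thm.~\ref{thm:lift}). To our knowledge, this gives the first path orders for
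probabilistic rewriting. The polynomial criterion of \cite{KG23} is another instance
(Cor.~\ref{cor:poly}).
\item[$\bullet$] By a separate and simpler argument, we obtain a processor that makes
all classical reduction pairs available for innermost AST (Thm.~\ref{thm:dp}).
\end{itemize}

Sect.~\ref{sec:classical} recalls the classical theory and Sect.~\ref{sec:ptrs}
recalls PTRSs. Probabilistic simplification orders are introduced in
Sect.~\ref{sec:orders}, and Sect.~\ref{sec:dp} deals with the DP framework.
Further examples are in App.~\ref{app:examples} and all proofs are in
App.~\ref{app:proofs}.

\section{Simplification Orders}\label{sec:classical}

Our terminology for rewriting follows \cite{BN98}. Throughout, $\Sigma$ is a finite
signature with at least one constant, $\VV$ is a set of variables, and $\TT$ is the
set of \emph{ground} terms over $\Sigma$. All contexts are ground and have one hole.
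A context is \emph{elementary} if it has the form $f(t_1,\ldots,\square,\ldots,t_n)$.
The letter $C$ denotes arbitrary contexts, $D$ denotes elementary ones, and $D^k$ is
the $k$-fold nesting of $D$.

The \emph{embedding} $\emb$ is the least partial order on $\TT$ with
$C[t]\emb C[D[t]]$ for all $C,D,t$. Equivalently,
$g(u_1,\ldots,u_m)\emb f(t_1,\ldots,t_n)$ holds iff
\begin{equation}\label{eq:emb}
g(u_1,\ldots,u_m)\emb t_i \text{ for some } i,
\quad\text{or}\quad g=f \text{ and } u_i\emb t_i \text{ for all } i.
\end{equation}

\begin{theorem}[Kruskal's Tree Theorem \cite{Kru60}]\label{thm:kruskal}
Every infinite sequence in $\TT$ has an infinite subsequence
$t_0\emb t_1\emb t_2\emb\cdots$.
\end{theorem}

A relation is \emph{monotonic} if it is closed under contexts. A \emph{reduction
order} is a well-founded strict order on terms with variables that is closed under
substitutions and under all function symbols.

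\begin{theorem}[Simplification Orders \cite{Der79,Der82}]\label{thm:dershowitz}
Let $>$ be a monotonic strict order on $\TT$. If $D[t]>t$ for all $D$ and $t$, then
$>$ is well founded. If $>$ is total, then the converse holds as well.
\end{theorem}

So a total monotonic order proves termination iff it orients no loop $t\to D[t]$.
This is the statement that we want to carry over to PTRSs.

\section{Probabilistic Term Rewriting}\label{sec:ptrs}

We use the setting of \cite{ADY20,KG23}. A \emph{probabilistic rule} has the form
$\ell\to\{p_1:r_1,\ldots,p_k:r_k\}$, where $\ell\notin\VV$, all variables of the
$r_j$ occur in $\ell$, all $p_j$ are positive, and $\sum_j p_j=1$. A \emph{PTRS}
$\R$ is a finite set of such rules. If $s|_\pi=\ell\sigma$, then we have the step
$s\to_\R\{p_1:s[r_1\sigma]_\pi,\ldots,p_k:s[r_k\sigma]_\pi\}$. It is
\emph{innermost} if all proper subterms of $\ell\sigma$ are normal forms.

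\begin{definition}[Rewrite Sequence Tree, AST]
A \emph{rewrite sequence tree} (RST) of $\R$ is a possibly infinite tree in which
every node $v$ carries a term $t_v$. Every inner node $v$ also carries a step
$t_v\to_\R\{p_1:t_{w_1},\ldots,p_k:t_{w_k}\}$, where $w_1,\ldots,w_k$ are its
children. Starting at the root and moving from $v$ to $w_j$ with probability $p_j$
defines a probability measure on the maximal paths. $\R$ is \emph{AST} if the
infinite paths have probability $0$ in every RST. It is \emph{iAST} if this holds
for all RSTs with only innermost steps.
\end{definition}

These notions agree with the ones defined via sequences of multi-distributions,
see \cite{KG23,KDG24}. For AST it suffices to regard RSTs of ground terms, because
replacing all variables by a constant turns an RST into an RST.

\begin{example}\label{ex:ack}
The PTRS $\R_{\ack}$ computes the Ackermann function on an unreliable machine.
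Instead of performing a nested call, the machine may fork into two copies of the
current task. The symbol $\oplus$ picks one of the two at random.
\begin{align}
\ack(\ze,y)&\to\{1:\su(y)\}\label{r:1}\\
\ack(\su(x),\ze)&\to\{1:\ack(x,\su(\ze))\}\label{r:2}\\
\ack(\su(x),\su(y))&\to\{\half:\ack(x,\ack(\su(x),y)),\nonumber\\
&\qquad \half:\ack(\su(x),\su(y))\oplus\ack(\su(x),\su(y))\}\label{r:3}\\
x\oplus y&\to\{\half:x,\ \half:y\}\label{r:4}
\end{align}
Any larger probability of forking would give a supercritical branching process and
destroy AST. Rule \eqref{r:3} is duplicating, its left-hand side is a subterm of one
of its results, and no monotonic polynomial interpretation orients it
(App.~\ref{app:poly}). We will prove AST of $\R_{\ack}$ with LPO in
Ex.~\ref{ex:ack2}.
\end{example}

\section{Probabilistic Simplification Orders}\label{sec:orders}

We state the general theorem in Sect.~\ref{sec:main} and derive concrete orders from
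it in Sect.~\ref{sec:lift}.

\subsection{Orders on Distributions}\label{sec:main}

A first idea is to keep a classical path order and to accept a probabilistic rule
whenever it lowers the expected number of occurrences of the greatest symbol.
This is unsound.

\begin{example}\label{ex:geo}
For a symbol $\fs{c}$ of arity $k$, let $\R_k$ consist of
\[
\fs{geo}\to\{\half:\ze,\ \half:\su(\fs{geo})\},\qquad
\fs{f}(\su(x))\to\{1:\fs{c}(\fs{f}(x),\ldots,\fs{f}(x))\}.
\]
Let $\fs{geo}$ be the greatest symbol and $\fs{f}>\fs{c}$. The first rule halves the
expected number of $\fs{geo}$s and the second is oriented by LPO. But
$\fs{f}(\fs{geo})$ produces $k$ copies of itself with probability $\half$. Hence,
$\R_3$ is not AST.
\end{example}

So all rules have to be compared in one order on distributions. For a set $A$, let
$\IR[A]$ be the vector space of finite formal linear combinations of elements of
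$A$, and let $v(a)$ be the coefficient of $a$ in $v$. Let $\Dist\subseteq\IR[\TT]$
be the set of convex combinations of ground terms. We identify
$\{p_1:t_1,\ldots,p_k:t_k\}$ with $\sum_j p_jt_j$, and $\{1:t\}$ with $t$. Contexts
are applied to distributions term by term, and $\Supp(\mu)=\{t\mid\mu(t)>0\}$.

\begin{definition}[Probabilistic Order]\label{def:order}
A \emph{probabilistic order} $(\succsim,\succ)$ consists of a quasi-order $\succsim$
on $\Dist$ and an irreflexive relation ${\succ}\subseteq{\succsim}$ such that for
all $0<p<1$,
\[
\mu\succsim\nu \ \text{ and }\ \mu'\succsim\nu'
\quad\text{imply}\quad
p\mu+(1-p)\mu'\ \succsim\ p\nu+(1-p)\nu',
\]
where the conclusion holds with $\succ$ if $\mu\succ\nu$. It is \emph{monotonic} if
both relations are, and \emph{total} if $\mu\succsim\nu$ or $\nu\succ\mu$ holds for
all $\mu,\nu$. It orients a rule $\ell\to\mu$ \emph{strictly} (\emph{weakly}) if
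$\ell\sigma\succ\mu\sigma$ ($\ell\sigma\succsim\mu\sigma$) for all ground
substitutions $\sigma$.
\end{definition}

A second idea is to copy Thm.~\ref{thm:dershowitz} and require only the subterm
property. This is unsound as well.

\begin{example}\label{ex:sharp}
Let $\Sigma=\{\ze,\fs{g}\}$ and $0<q<1$. Interpret $\ze$ as $0$ and $\fs{g}(x)$ as
$1+qx$, and compare distributions by their expected values. This order is total and
monotonic. The value of $\fs{g}^{n+1}(\ze)$ exceeds that of $\fs{g}^n(\ze)$ by $q^n$,
so the order has the strict subterm property and is well founded on terms.
Nevertheless, it strictly orients $\fs{g}(x)\to\{1-p:x,\ p:\fs{g}(\fs{g}(x))\}$ for
all $\half<p<\frac{1}{1+q}$, and this rule is not AST.
\end{example}

The rule in this example is an instance of a general pattern. A \emph{biased random
walk} is a ground rule
\[
D[t]\to\{1-p:t,\ p:D[D[t]]\}\qquad\text{with } \half<p\le 1,
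\]
where the first entry is omitted if $p=1$. No such rule is AST, because the exponent
$n$ in $D^n[t]$ performs a random walk with positive drift. Our definition requires
that all of these rules are oriented from right to left.

\begin{definition}[Probabilistic Simplification Order]\label{def:simp}
A monotonic probabilistic order is a \emph{probabilistic simplification order} if
for all elementary contexts $D$ and all $t\in\TT$ we have
\begin{itemize}
\item[] {\upshape(S1)} \ $D[t]\succsim t$, and
\item[] {\upshape(S2)} \ $\{1-p:t,\ p:D[D[t]]\}\succsim D[t]$ for all $\half<p<1$.
\end{itemize}
\end{definition}

Our main theorem states that excluding this one pattern also excludes every other
way in which a PTRS can fail to be AST.

\begin{theorem}[Proving AST with Simplification Orders]\label{thm:main}
If a probabilistic simplification order strictly orients all rules of a PTRS $\R$,
then $\R$ is AST. More generally, if it weakly orients all rules of $\R$ and
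strictly orients those of $\R_\succ\subseteq\R$, then $\R$ is AST iff
$\R\setminus\R_\succ$ is AST.
\end{theorem}

The proof regards rewriting as a supermartingale with values in an ordered vector
space. This space is usually not Archimedean and has infinite dimension, so the
martingale convergence theorem is not available. Kruskal's theorem rules out infinite
descent, but the real danger is an infinite \emph{ascent} by ever smaller amounts, as
in Ex.~\ref{ex:sharp}. We apply Kruskal's theorem a second time to decompose the
terms of any ascending sequence into contexts that can be pumped. By (S2), the ascent
then exceeds every finite multiple of its initial height over a fixed base term. A
maximal inequality shows that this has probability $0$.

The range of $p$ in (S2) is optimal. The order of Ex.~\ref{ex:sharp} satisfies (S2)
for all $p\ge\frac1{1+q}$, and this bound tends to $\half$ as $q\to1$. Conversely,
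including $p=\half$ would make it impossible to orient the symmetric random walk
strictly. In fact, we obtain the exact analogue of Thm.~\ref{thm:dershowitz}.

\begin{theorem}[Characterization of Sound Total Orders]\label{thm:char}
For a total monotonic probabilistic order, the following are equivalent.
\begin{itemize}
\item[(a)] Every PTRS whose rules it orients strictly is AST.
\item[(b)] It does not strictly orient any biased random walk.
\item[(c)] It is a probabilistic simplification order.
\end{itemize}
\end{theorem}

Classically, every non-terminating TRS has a self-embedding derivation. Similarly,
every PTRS that is not AST embeds itself on average. Call $(C[\mu],C[\nu])$ a
\emph{simplification step} if $\mu\succsim\nu$ is one of the inequalities in (S1) or
(S2).

\begin{corollary}[Self-Embedding]\label{cor:self}
If $\R$ is not AST, then there are finitely many pairs $(\mu_i,\nu_i)$ and reals
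$c_i>0$ with $\sum_i c_i\mu_i=\sum_i c_i\nu_i$, where every pair is a ground rewrite
step of $\R$ or a simplification step, and at least one is a rewrite step.
\end{corollary}

\subsection{Lifting Classical Orders}\label{sec:lift}

To construct concrete orders, we give every term a value in $\IR[A]$ for a totally
ordered set $A$. Expected values are then formal linear combinations. For
$0\ne v\in\IR[A]$, let $\lead(v)$ be the greatest $a$ with $v(a)\neq0$. We call
$v(\lead(v))$ the \emph{leading coefficient} of $v$.

\begin{definition}[Expansive Valuation, Drift]\label{def:valuation}
A map $[\cdot]:\TT\to\IR[A]$ is an \emph{expansive valuation} if for every elementary
context $D$:
\begin{itemize}
\item[] {\upshape(E1)} \ For all $t$, the vector $[D[t]]-[t]$ is $0$ or has a positive
leading coefficient.
\item[] {\upshape(E2)} \ There are a linear map $L$ and a vector $w$ with
$[D[t]]=L([t])+w$ for all $t$. For every $a\in A$, the vector $L(a)$ is non-zero and
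has a leading coefficient $\kappa(a)>0$. The map $\lambda(a)=\lead(L(a))$ is strictly
increasing, $\lambda(a)\ge a$, and $\kappa(a)\ge1$ whenever $\lambda(a)=a$.
\end{itemize}
A pair $(t,\mu)\in\TT\times\Dist$ is \emph{neutral} if $[r]=[t]$ for all
$r\in\Supp(\mu)$. Otherwise, let $a$ be the greatest element such that
$[r](a)\ne[t](a)$ for some $r\in\Supp(\mu)$. Then the \emph{drift} of $(t,\mu)$ is
$\sum_r\mu(r)\cdot[r](a)-[t](a)$.
\end{definition}

\begin{lemma}[Orders from Valuations]\label{lem:valuation}
For every expansive valuation there is a probabilistic simplification order such that
$t\succsim\mu$ if $(t,\mu)$ is neutral, and $t\succ\mu$ if $(t,\mu)$ is not neutral
and has drift at most $0$.
\end{lemma}

So only the greatest coefficient that can change at all matters. It may stay constant
in expectation, while the smaller coefficients grow arbitrarily.

If $A$ is a singleton, then $\IR[A]=\IR$. In this case we recover the polynomial
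criterion of \cite{KG23}, now with real coefficients and without a lower bound on the
amount of strict decrease.

\begin{corollary}[Polynomial Interpretations]\label{cor:poly}
Let $\Pol$ map every $f\in\Sigma$ to a multilinear polynomial with non-negative real
coefficients, in which the monomial $x_i$ has a coefficient of at least $1$ for every
argument $x_i$ of $f$. If every rule $\ell\to\{p_1:r_1,\ldots,p_k:r_k\}$ of $\R$
satisfies $\Pol(\ell)\ge\sum_jp_j\Pol(r_j)$ and, for some $j$,
$\Pol(\ell)>\Pol(r_j)$, then $\R$ is AST.
\end{corollary}

For path orders, we let $A$ itself be a set of terms. Let $\Gamma$ be a signature with
a constant, and let $>$ be a reduction order on $\TT(\Gamma,\VV)$ that is total on
ground terms. Examples are LPO and KBO with a total precedence. RPO and arbitrary
monotonic polynomial interpretations over the naturals can be used too, after breaking
ties between ground terms by LPO. We extend the symbols of $\Gamma$ multilinearly to
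$\IR[\TT(\Gamma,\VV)]$. For instance,
$\fs{h}(x+2\,\fs{e},y)=\fs{h}(x,y)+2\,\fs{h}(\fs{e},y)$.

\begin{definition}[Term Interpretation]\label{def:terminterp}
A \emph{term interpretation} assigns to every $n$-ary $f\in\Sigma$ a non-empty sum
$[f]=\sum_m c_mu_m$ of distinct linear terms $u_m\in\TT(\Gamma,\{x_1,\ldots,x_n\})$
with real coefficients $c_m>0$. Every $x_i$ must occur in some non-variable $u_m$, or
be equal to some $u_m$ with $c_m\ge1$. We set $[x]=x$ for $x\in\VV$, and we obtain
$[f(t_1,\ldots,t_n)]$ by replacing each $x_i$ in $[f]$ by $[t_i]$ and expanding
multilinearly.
\end{definition}

A symbol that is interpreted by itself behaves as in the classical order. A symbol that
is interpreted by a sum of its arguments only affects coefficients, so a rule may
create it at random. The expansion of sums is a weighted form of Zantema's distribution
elimination \cite{Zan94}, and comparing leading coefficients is the multiset order of
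\cite{DM79} with real multiplicities.

\begin{theorem}[Proving AST with Path Orders]\label{thm:lift}
Let $>$ be a ground-total reduction order and let $[\cdot]$ be a term interpretation.
For a rule $\ell\to\{p_1:r_1,\ldots,p_k:r_k\}$, call $u\in\TT(\Gamma,\VV)$
\emph{changing} if $[r_j](u)\neq[\ell](u)$ for some $j$, and let $U$ be the set of
$>$-maximal changing terms. Suppose that for every rule of $\R$, we have
$U\ne\varnothing$ and
\begin{itemize}
\item[(1)] $[\ell](u)\ge\sum_j p_j\cdot[r_j](u)$ for all $u\in U$, and
\item[(2)] there is a $j$ such that $[\ell](u)>[r_j](u)$ for all those $u\in U$ where
{\upshape(1)} is an equality.
\end{itemize}
Then $\R$ is AST.
\end{theorem}

For rational coefficients and probabilities, the conditions are decidable whenever $>$
is. If all symbols are interpreted by themselves, then a rule $\ell\to\{1:r\}$
satisfies them iff $\ell>r$. So no power of the classical order is lost. Rules without
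changing terms are weakly oriented, and hence several orders can be applied one after
the other by the second part of Thm.~\ref{thm:main}.

\begin{example}\label{ex:ack2}
For $\R_{\ack}$, let $[x\oplus y]=x+y$, interpret all other symbols by themselves, and
take LPO with $\ack>\su>\ze$. Rules \eqref{r:1} and \eqref{r:2} are oriented as usual.
For Rule \eqref{r:3} we have $[\ell]=\ell$, $[r_1]=r_1$, and $[r_2]=2\ell$. As
$\ell>r_1$, we get $U=\{\ell\}$. The coefficient of $\ell$ changes from $1$ to $0$ or
to $2$, so (1) and (2) hold. For Rule \eqref{r:4} we have $U=\{x,y\}$, and both
coefficients drop from $1$ to $\half$ in expectation. Hence, $\R_{\ack}$ is AST.
\end{example}

\begin{example}
For $\R_2$ from Ex.~\ref{ex:geo}, let $[\su(x)]=2x+\fs{e}$ and $[\fs{c}(x,y)]=x+y$,
where $\fs{e}$ is a new least constant, and interpret the other symbols by themselves.
The first rule has $U=\{\fs{geo}\}$, with coefficient $1$ on the left and $0$ or $2$ on
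the right. The second rule turns $2\,\fs{f}(x)+\fs{f}(\fs{e})$ into $2\,\fs{f}(x)$. So
$\R_2$ is AST, and the criterion reaches the last AST member of the family $\R_k$.
\end{example}

\section{Classical Orders in the Probabilistic DP Framework}\label{sec:dp}

For innermost rewriting, classical orders can also be applied modularly, and then they
need not be total or strictly monotonic. We use the annotated dependency pairs of
\cite{KDG24}, which refine the dependency tuples of \cite{KG23}.

Every defined symbol $f$ gets an \emph{annotated} copy $f^\#$. The map $\flat$ erases
all annotations, and $t^\#$ is $t$ with its root annotated. An \emph{annotated
dependency pair} (ADP) is a probabilistic rule whose right-hand sides may contain
annotations, together with a Boolean \emph{flag}. Let $\PP$ be a finite set of ADPs.
An ADP $\ell\to\{p_1:r_1,\ldots,p_k:r_k\}$ can be applied to an annotated term $s$ at
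position $\pi$ if $\flat(s|_\pi)=\ell\sigma$ and no proper subterm of $\ell\sigma$ is
an instance of a left-hand side of $\PP$. If the symbol at $\pi$ is annotated, then the
step is called \emph{annotated} and replaces $s|_\pi$ by $r_j\sigma$ with probability
$p_j$. Otherwise it replaces $s|_\pi$ by $\flat(r_j)\sigma$. If the flag is false, then
the step also erases all annotations strictly above $\pi$.

A \emph{chain tree} is an RST built from such steps in which every infinite path has
infinitely many annotated steps. $\PP$ is \emph{iAST} if the infinite paths have
probability $0$ in every chain tree. By the chain criterion of \cite{KDG24}, a PTRS is
iAST iff the set of ADPs obtained by annotating all defined symbols in its right-hand
sides, with all flags true, is iAST.

From $\PP$ one obtains a classical DP problem. The TRS $\np(\PP)$ consists of all rules
$\ell\to\flat(r_j)$ from ADPs with a true flag. The set $\dps(\PP)$ contains the pair
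$\ell^\#\to\flat(r_j|_\pi)^\#$ for every ADP and every annotated position $\pi$ of one
of its $r_j$. An \emph{innermost chain} is a sequence of pairs $\ell_i^\#\to t_i^\#$
from $\dps(\PP)$ with substitutions $\sigma_i$ such that $\ell_i^\#\sigma_i$ is a normal
form of $\np(\PP)$ and $t_i^\#\sigma_i$ rewrites to $\ell_{i+1}^\#\sigma_{i+1}$ by
innermost steps of $\np(\PP)$.

The reduction pair processors of \cite{KG23,KDG24} compare a left-hand side with the
expected \emph{sum} of all calls on the right. The following processor removes single
calls and needs neither sums nor expected values.

\begin{theorem}[Pair Removal Processor]\label{thm:dp}
Let $\QQ\subseteq\dps(\PP)$ be such that no innermost chain contains infinitely many
pairs from $\QQ$. Let $\PP'$ result from $\PP$ by erasing the annotations that give rise
to pairs in $\QQ$. Then $\PP$ is iAST iff $\PP'$ is iAST.

In particular, for any classical reduction pair $(\gtrsim,>)$ with
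$\np(\PP)\cup\dps(\PP)\subseteq{\gtrsim}$, one can choose $\QQ=\dps(\PP)\cap{>}$.
\end{theorem}

\begin{example}
Consider the PTRS with the rules \eqref{r:1}, \eqref{r:2}, and
\[
\ack(\su(x),\su(y))\to\{\half:\ack(x,\ack(\su(x),y)),\ \half:\ack(\su(x),\su(\su(y)))\}.
\]
Along an innermost chain, the first argument of $\ack^\#$ is a normal form that never
grows. It shrinks in the two pairs that replace $\su(x)$ by $x$, as in the classical
subterm criterion \cite{HM07}. So Thm.~\ref{thm:dp} removes these two pairs, although
both branches of the last rule also contain a call that does not decrease. The only ADP
that still has annotations is
\[
\ack(\su(x),\su(y))\to\{\half:\ack(x,\ack^\#(\su(x),y)),\ \half:\ack^\#(\su(x),\su(\su(y)))\}.
\]
It has no usable rules. The reduction pair processor of \cite{KDG24} with
$\ack^\#(x,y)\mapsto y$ and $\su(y)\mapsto y+1$ now completes the proof of iAST.
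\end{example}

\section{Conclusion}

We extended Dershowitz's theorem to probabilistic rewriting and characterized the total
monotonic orders that are sound for AST. Biased random walks play the role that loops
play in the classical theorem. This makes LPO, KBO, and all other ground-total reduction
orders applicable to full rewriting with arbitrary PTRSs. To justify a new monotonic
probabilistic order, it now suffices to check the two inequalities (S1) and (S2).

As in the classical case, simplification orders cannot orient every terminating system.
We have not implemented our criteria, so their effect on existing benchmarks remains to
be measured. It would also be interesting to find the conditions under which a
simplification order guarantees a finite expected runtime.

\begin{thebibliography}{99}
\bibitem{ACN18} Agrawal, S., Chatterjee, K., Novotn\'y, P.: Lexicographic ranking
supermartingales: An efficient approach to termination of probabilistic programs.
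Proc. ACM Program. Lang. 2(POPL) (2018)
\bibitem{AG00} Arts, T., Giesl, J.: Termination of term rewriting using dependency pairs.
Theor. Comput. Sci. 236 (2000)
\bibitem{ADY20} Avanzini, M., Dal Lago, U., Yamada, A.: On probabilistic term rewriting.
Sci. Comput. Program. 185 (2020)
\bibitem{BN98} Baader, F., Nipkow, T.: Term Rewriting and All That. Cambridge University
Press (1998)
\bibitem{BG05} Bournez, O., Garnier, F.: Proving positive almost-sure termination.
In: Proc. RTA (2005)
\bibitem{BK02} Bournez, O., Kirchner, C.: Probabilistic rewrite strategies. Applications
to ELAN. In: Proc. RTA (2002)
\bibitem{Der79} Dershowitz, N.: A note on simplification orderings. Inf. Process. Lett.
9(5) (1979)
\bibitem{Der82} Dershowitz, N.: Orderings for term-rewriting systems. Theor. Comput. Sci.
17 (1982)
\bibitem{DM79} Dershowitz, N., Manna, Z.: Proving termination with multiset orderings.
Commun. ACM 22(8) (1979)
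\bibitem{GS16} Goubault-Larrecq, J., Schmitz, S.: Deciding piecewise testable separability
for regular tree languages. In: Proc. ICALP (2016)
\bibitem{HM07} Hirokawa, N., Middeldorp, A.: Tyrolean termination tool: Techniques and
features. Inf. Comput. 205(4) (2007)
\bibitem{KL80} Kamin, S., L\'evy, J.-J.: Two generalizations of the recursive path
ordering. Unpublished note (1980)
\bibitem{KDG24} Kassing, J.-C., Dollase, S., Giesl, J.: A complete dependency pair
framework for almost-sure innermost termination of probabilistic term rewriting.
In: Proc. FLOPS (2024). arXiv:2309.00344
\bibitem{KG23} Kassing, J.-C., Giesl, J.: Proving almost-sure innermost termination of
probabilistic term rewriting using dependency pairs. In: Proc. CADE (2023).
arXiv:2305.11741
\bibitem{KG25} Kassing, J.-C., Giesl, J.: From innermost to full probabilistic term
rewriting: Almost-sure termination, complexity, and modularity. Log. Methods Comput. Sci.
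21(4) (2025)
\bibitem{KG26} Kassing, J.-C., Giesl, J.: The annotated dependency pair framework for
almost-sure termination of probabilistic term rewriting. Sci. Comput. Program. 251,
103417 (2026)
\bibitem{KNSG26} Kassing, J.-C., Nagel, H., Schlecht, A., Giesl, J.: Disproving (positive)
almost-sure termination of probabilistic term rewriting via random walks.
arXiv:2602.16522 (2026)
\bibitem{KSG25} Kassing, J.-C., Spitzer, L., Giesl, J.: Dependency pairs for expected
innermost runtime complexity and strong almost-sure termination of probabilistic term
rewriting. In: Proc. PPDP (2025)
\bibitem{KB70} Knuth, D.E., Bendix, P.B.: Simple word problems in universal algebras.
In: Computational Problems in Abstract Algebra. Pergamon (1970)
\bibitem{Kru60} Kruskal, J.B.: Well-quasi-ordering, the tree theorem, and Vazsonyi's
conjecture. Trans. Amer. Math. Soc. 95 (1960)
\bibitem{MS25} Majumdar, R., Sathiyanarayana, V.R.: Sound and complete proof rules for
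probabilistic termination. Proc. ACM Program. Lang. 9(POPL) (2025)
\bibitem{MMKK18} McIver, A., Morgan, C., Kaminski, B.L., Katoen, J.-P.: A new proof rule
for almost-sure termination. Proc. ACM Program. Lang. 2(POPL) (2018)
\bibitem{Par66} Parikh, R.J.: On context-free languages. J. ACM 13(4) (1966)
\bibitem{Vil39} Ville, J.: \'Etude critique de la notion de collectif. Gauthier-Villars
(1939)
\bibitem{Zan94} Zantema, H.: Termination of term rewriting: Interpretation and type
elimination. J. Symb. Comput. 17(1) (1994)
\end{thebibliography}

\appendix
\section*{Appendix}

App.~\ref{app:examples} compares our criterion with polynomial interpretations on two
examples, and App.~\ref{app:proofs} contains the proofs.

\section{Examples}\label{app:examples}

\subsection{Polynomials Fail for $\R_{\ack}$}\label{app:poly}

Every monotonic polynomial interpretation over the naturals, and every interpretation as
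in Cor.~\ref{cor:poly}, satisfies $f_{\Pol}(x_1,\ldots,x_n)\ge x_1+\cdots+x_n$. If
Rule \eqref{r:3} were weakly decreasing in expectation, then we would get
$\Pol(\ell)\ge\half\Pol(r_1)+\Pol(\ell)$. So $\Pol(r_1)$ would be identically $0$, which
contradicts $\Pol(r_1)\ge x$.

\subsection{Differentiating Random Expressions}

In the next PTRS, $\fs{gen}$ generates a random sum by a critical branching process. The
other rules inspect and duplicate this sum while it is still being generated.
\begin{align*}
\fs{gen}&\to\{\half:\fs{X},\ \half:\fs{add}(\fs{gen},\fs{gen})\}\\
\fs{mul}(x,\fs{add}(y,z))&\to\{1:\fs{add}(\fs{mul}(x,y),\fs{mul}(x,z))\}\\
\fs{d}(\fs{add}(x,y))&\to\{1:\fs{add}(\fs{d}(x),\fs{d}(y))\}\\
\fs{d}(\fs{X})&\to\{1:\fs{one}\}\\
\fs{d}(\fs{mul}(x,y))&\to\{1:\fs{add}(\fs{mul}(x,\fs{d}(y)),\fs{mul}(y,\fs{d}(x)))\}\\
\fs{d}(\fs{exp}(x))&\to\{1:\fs{mul}(\fs{exp}(x),\fs{d}(x))\}
\end{align*}
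Let $[\fs{add}(x,y)]=x+y+\fs{e}$, interpret the other symbols by themselves, and take LPO
with $\fs{gen}>\fs{d}>\fs{mul}>\fs{exp}>\fs{X}>\fs{one}>\fs{e}$. For the first three rules,
$U$ is $\{\fs{gen}\}$, $\{\fs{mul}(x,\fs{e})\}$, and $\{\fs{d}(\fs{e})\}$, respectively.
For the others it is $\{\ell\}$. The coefficient of $\fs{gen}$ changes from $1$ to $0$ or
$2$, and in all other cases the coefficient drops from $1$ to $0$. By Thm.~\ref{thm:lift},
the system is AST.

No monotonic multilinear interpretation orients all of these rules, not even weakly. The
second rule forces $\fs{mul}_{\Pol}$ to contain the monomial $x_1x_2$, since otherwise the
coefficient of $x$ would at least double. But then the right-hand side of the last rule is
quadratic in $x$, whereas its left-hand side is linear.

\section{Proofs}\label{app:proofs}

The proof of Thm.~\ref{thm:main} needs three lemmas. The first one represents the order in
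a vector space, the second one is combinatorial, and the third one is probabilistic.

A \emph{totally ordered vector space} is a real vector space with a total order that is
invariant under addition and under multiplication by positive reals. It need not be
Archimedean. The first lemma uses the standard extension of partial vector orders.

\begin{lemma}[Linearization Lemma]\label{lem:linear}
For every probabilistic order there are a totally ordered vector space $E$ and a linear map
$V:\IR[\TT]\to E$ such that $\mu\succsim\nu$ implies $V(\mu)\ge V(\nu)$, and $\mu\succ\nu$
implies $V(\mu)>V(\nu)$.
\end{lemma}

\begin{proof}
Let $K=\{c(\mu-\nu)\mid c\ge0,\ \mu\succsim\nu\}$. By Def.~\ref{def:order}, $K$ is closed
under addition, so it is a convex cone. Let $E$ be the quotient of $\IR[\TT]$ by the
subspace $K\cap-K$, and let $V$ be the quotient map. The convex cone $V(K)$ is
\emph{pointed}, i.e., $V(K)\cap-V(K)=\{0\}$.

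By Zorn's lemma, $V(K)$ is contained in a maximal pointed convex cone $K'$. If
$-e\notin K'$, then $K'+\IR_{\ge0}\,e$ is pointed as well. Indeed, $k+ce=-(k'+c'e)$ with
$k,k'\in K'$ and $c,c'\ge0$ gives $-(c+c')e\in K'$. This forces $c=c'=0$ and hence
$k=k'=0$. By maximality, we have $e\in K'$ or $-e\in K'$ for every $e\in E$. So $E$ is
totally ordered by $e\ge e'\Leftrightarrow e-e'\in K'$, and $\mu\succsim\nu$ implies
$V(\mu)\ge V(\nu)$.

Now assume that $\mu\succ\nu$ and $V(\mu)=V(\nu)$. Then $\nu-\mu\in K$, so
$\mu+c\mu'=\nu+c\nu'$ for some $c\ge0$ and $\mu'\succsim\nu'$. Since $\succ$ is
irreflexive, $c\neq0$. Def.~\ref{def:order} with $p=\frac1{1+c}$ yields $\rho\succ\rho$
for $\rho=\frac{\mu+c\mu'}{1+c}$, a contradiction. \qed
\end{proof}

For the next two lemmas, fix a probabilistic simplification order and let $V$ be as in
Lemma~\ref{lem:linear}. By (S1) and monotonicity,
\begin{equation}\label{eq:mono}
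s\emb t\quad\text{implies}\quad V(s)\le V(t).
\end{equation}
Together with Thm.~\ref{thm:kruskal}, this shows that $V(\TT)$ is a well-ordered subset
of $E$.

The following proof uses the known fact that sets of terms which are closed downwards
under embedding are regular (see, e.g., \cite{GS16}), and a decomposition into a small term
and pumps as in Parikh's theorem \cite{Par66}. We give both constructions explicitly.

\begin{lemma}[Divergence Lemma]\label{lem:diverge}
For every infinite sequence in $\TT$, there are an infinite subsequence $s_0,s_1,\ldots$
and a term $b\in\TT$ such that for all $i$:
\begin{itemize}
\item[(a)] $V(s_i)\ge V(b)$.
\item[(b)] For every integer $M\ge1$ and all sufficiently large $m$, we have
\[V(s_m)-V(b)\ \ge\ M\cdot(V(s_i)-V(b)).\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{1. Pumping multiplies differences.}
We show that for all $C$, $D$, $u$, and $k\ge1$,
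\begin{equation}\label{eq:pump}
V(C[D^k[u]])-V(C[u])\ \ge\ \tfrac k2\cdot\bigl(V(C[D[u]])-V(C[u])\bigr).
\end{equation}
Let $d_n=V(C[D^{n+1}[u]])-V(C[D^n[u]])$. By \eqref{eq:mono}, $d_n\ge0$. Choose $0<q<1$
with $q^k\ge\half$, and let $p=\frac1{1+q}$. Applying (S2) to the term $D^n[u]$ in the
context $C$ gives $p\,d_{n+1}\ge(1-p)\,d_n$, i.e., $d_{n+1}\ge q\,d_n$. Thus
$d_n\ge\half d_0$ for all $n<k$, and summing up yields \eqref{eq:pump}.

\medskip\noindent
\textbf{2. A finite abstraction of the sequence.}
By Thm.~\ref{thm:kruskal}, we may assume that the given sequence satisfies
$t_0\emb t_1\emb\cdots$. Let $I=\{u\in\TT\mid u\emb t_n\text{ for some }n\}$, and let $F$ be
the set of $\emb$-minimal elements of $\TT\setminus I$. As $F$ is an antichain, it is finite
by Thm.~\ref{thm:kruskal}. Let $S$ be the finite set of all subterms of terms in $F$, and
define $\tau(t)=\{u\in S\mid u\emb t\}$. Then:
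\begin{itemize}
\item[(i)] $t\in I$ iff $\tau(t)\cap F=\varnothing$.
\item[(ii)] $\tau(t)\subseteq\tau(D[t])$.
\item[(iii)] $\tau(t)=\tau(t')$ implies $\tau(C[t])=\tau(C[t'])$.
\end{itemize}
Here, (i) holds because $I$ is closed downwards, and (ii) is clear. For (iii), note that $S$
is closed under subterms. So by \eqref{eq:emb}, the set $\tau(f(u_1,\ldots,u_n))$ is
determined by $f$ and $\tau(u_1),\ldots,\tau(u_n)$.

Call the passage from $C[u]$ to $C[D[u]]$ a \emph{silent insertion} if $\tau(D[u])=\tau(u)$.
By (iii) and induction on $k$, a silent insertion satisfies
\begin{equation}\label{eq:silent}
\tau(C[D^k[u]])=\tau(C[u])\qquad\text{for all }k\ge0.
\end{equation}

\medskip\noindent
\textbf{3. The base term.}
Starting from $t_n$, undo silent insertions as long as possible. This stops because the size
decreases. In the resulting term $b_n$, the set $\tau$ grows strictly from every subterm to
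its parent, by (ii). So $b_n$ has height at most $|S|$. As $\Sigma$ is finite, there are only
finitely many such terms. Hence, there is an infinite subsequence $s_0\emb s_1\emb\cdots$
whose members all yield the same term $b$. We have $b\emb s_i$, so (a) follows from
\eqref{eq:mono}. Note that every term of $I$ embeds into $s_m$ for all sufficiently large $m$.

\medskip\noindent
\textbf{4. Divergence.}
Fix $i$ and $M$. Let $b=z_0,z_1,\ldots,z_N=s_i$ be a sequence of silent insertions, with
$z_{h-1}=C_h[u_h]$ and $z_h=C_h[D_h[u_h]]$. If $N=0$, then (b) follows from (a). Otherwise,
let $y_h=C_h[D_h^{2MN}[u_h]]$ for $1\le h\le N$. By \eqref{eq:silent}, all $z_h$ and $y_h$
have the same image under $\tau$ as $s_i$. So $y_h\in I$ by (i). For all sufficiently large
$m$, the term $s_m$ therefore embeds each of $y_1,\ldots,y_N$. Using $b\emb z_{h-1}$,
\eqref{eq:mono}, and \eqref{eq:pump}, we obtain
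\[
V(s_m)-V(b)\ \ge\ V(y_h)-V(z_{h-1})\ \ge\ MN\cdot\bigl(V(z_h)-V(z_{h-1})\bigr)
\]
for every $h$. Adding these $N$ inequalities and dividing by $N$ gives (b). \qed
\end{proof}

\begin{lemma}[Stabilization Lemma]\label{lem:stable}
Consider an RST of ground terms for a PTRS $\R$ in which every step $t\to_\R\mu$ satisfies
$V(t)\ge V(\mu)$. Then the paths that contain infinitely many steps with $V(t)>V(\mu)$ have
probability $0$.
\end{lemma}

\begin{proof}
Let $p_{\min}>0$ be a lower bound for the probabilities in the rules of $\R$. For $b\in\TT$,
call a node \emph{$b$-risky} if it has a child $w$ with $V(t_w)<V(b)$. We define two countable
families of null sets and then show that all other paths stabilize.

\medskip\noindent
\textbf{1. One cannot take infinitely many risks and stay above $b$.}
For $b\in\TT$ and $n\ge0$, let $N_{b,n}$ be the set of paths that have infinitely many
$b$-risky nodes and satisfy $V(t_w)\ge V(b)$ for all their nodes $w$ of depth at least $n$.
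At every $b$-risky node, the path moves below $V(b)$ with probability at least $p_{\min}$. So
the probability of passing $k$ such nodes of depth at least $n$ without doing so is at most
$(1-p_{\min})^k$. Hence, $N_{b,n}$ has probability $0$.

\medskip\noindent
\textbf{2. One cannot diverge without risk.}
Let $b\in\TT$ and let $v$ be a node with $y=V(t_v)-V(b)>0$. Let $N'_{b,v}$ be the set of paths
through $v$ which, from $v$ on, have no $b$-risky node and reach, for every $M\ge1$, a node
$w$ with
\begin{equation}\label{eq:high}
V(t_w)-V(b)\ge My.
\end{equation}
The usual proof of Ville's maximal inequality \cite{Vil39} also works in $E$, as follows. Fix
$M$ and $h$. Take the subtree rooted at $v$, and cut every path at the first node that is
$b$-risky, satisfies \eqref{eq:high}, or has distance $h$ from $v$. The result is a finite
tree. Each of its nodes other than $v$ is a child of a node that is not $b$-risky. So all its
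nodes $w$ satisfy $V(t_w)\ge V(b)$.

Let $q_w$ be the probability of reaching $w$ from $v$, and let $\theta$ be the sum of the $q_w$
over the leaves that satisfy \eqref{eq:high}. No step increases the expected value of $V$, so
induction on the size of the finite tree gives
\[
y\ \ge\sum_{w\text{ leaf}}q_w\cdot\bigl(V(t_w)-V(b)\bigr)\ \ge\ \theta My.
\]
Since $y>0$, it follows that $\theta\le\frac1M$. Letting first $h$ and then $M$ tend to
infinity shows that $N'_{b,v}$ has probability $0$.

\medskip\noindent
\textbf{3. All other paths stabilize.}
There are countably many terms and nodes. So it suffices to consider an infinite path, with
terms $X_0,X_1,\ldots$, that lies in none of the sets $N_{b,n}$ and $N'_{b,v}$. As $V(\TT)$ is
well ordered, $V$ attains its minimum on every suffix of the path. Hence, there are
$n_0<n_1<\cdots$ with
\[
V(X_n)\ge V(X_{n_i})\qquad\text{for all } i\text{ and all } n\ge n_i.
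\]
Apply Lemma~\ref{lem:diverge} to $X_{n_0},X_{n_1},\ldots$. After passing to a subsequence of
the $n_i$, we obtain a term $b$ such that (a) and (b) hold for $s_i=X_{n_i}$.

By (a), we have $V(X_n)\ge V(b)$ for all $n\ge n_0$. The path is not in $N_{b,n_0}$, so it has
only finitely many $b$-risky nodes. Choose $i$ such that none of them has depth $n_i$ or more,
and let $v$ be the node of depth $n_i$ on the path. If $V(t_v)>V(b)$, then by (b) the path
would be in $N'_{b,v}$. Thus, $V(t_v)=V(b)$.

Let $t_v\to_\R\mu$ be the step at $v$. As $v$ is not $b$-risky, all terms in $\Supp(\mu)$ have
a value of at least $V(b)$. Their weighted mean $V(\mu)$ is at most $V(t_v)=V(b)$. So all of
them have the value $V(b)$, and $V(\mu)=V(t_v)$. The same argument applies to the next node of
the path, and by induction to all later ones. Hence, every step $t\to_\R\mu$ from $v$ on
satisfies $V(t)=V(\mu)$. \qed
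\end{proof}

\begin{proof}[of Thm.~\ref{thm:main}]
The first claim is the case $\R_\succ=\R$ of the second. If $\R$ is AST, then so is every
subset. Conversely, let $\R'=\R\setminus\R_\succ$ be AST, and consider an RST of ground terms
for $\R$. By monotonicity and Lemma~\ref{lem:linear}, every step $t\to_\R\mu$ satisfies
$V(t)\ge V(\mu)$, and steps with $\R_\succ$ satisfy $V(t)>V(\mu)$. By Lemma~\ref{lem:stable},
almost every infinite path has a node $v$ from which on it only uses $\R'$. For each $v$,
cutting the subtree rooted at $v$ at all steps with $\R_\succ$ yields an RST for $\R'$, whose
infinite paths have probability $0$. As there are countably many nodes, $\R$ is AST. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:char}]
Since no biased random walk is AST, (a) implies (b). By Thm.~\ref{thm:main}, (c) implies (a).
Now assume (b). Then (S2) holds by totality. If (S1) failed, then totality would give
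$t\succ D[t]$ for some $D$ and $t$, and monotonicity would give $D[t]\succ D[D[t]]$. This is a
biased random walk with $p=1$. So (b) implies (c). \qed
\end{proof}

\begin{proof}[of Cor.~\ref{cor:self}]
Define $\mu\succsim\nu$ iff $\mu-\nu=\sum_ic_i(\mu_i-\nu_i)$ for some $c_i>0$ and finitely many
ground rewrite steps or simplification steps $(\mu_i,\nu_i)$. Define $\mu\succ\nu$ iff there is
such a representation with at least one rewrite step. Both kinds of steps are closed under
contexts. So these relations satisfy all requirements of Def.~\ref{def:order} and
Def.~\ref{def:simp}, except possibly the irreflexivity of $\succ$, and they strictly orient
$\R$. As $\R$ is not AST, Thm.~\ref{thm:main} shows that $\mu\succ\mu$ for some $\mu$. This is
the claim. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:valuation}]
\textbf{1. The order.}
For $\mu\in\Dist$ and $a\in A$, let
\[
\Phi_\mu(a)=\Bigl(\ \sum_r\mu(r)\cdot[r](a),\ \ -\sum_r\mu(r)\cdot([r](a))^2\ \Bigr)\in\IR^2.
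\]
Order $\IR^2$ lexicographically, and compare two finitely supported maps $A\to\IR^2$ at the
greatest argument where they differ. This is a totally ordered vector space, and $\Phi_\mu$ is
linear in $\mu$. Define $\mu\succsim\nu$ iff $\Phi_{C[\mu]}\ge\Phi_{C[\nu]}$ for all contexts
$C$, and define $\succ$ in the same way with $>$. This is a monotonic probabilistic order.

\medskip\noindent
\textbf{2. The drift decides comparisons with a term.}
If $(t,\mu)$ is neutral, then $\Phi_t=\Phi_\mu$. Otherwise, let $a$ be as in the definition of
the drift. Then $\Phi_t$ and $\Phi_\mu$ agree above $a$. A positive drift gives
$\Phi_\mu>\Phi_t$ and a negative drift gives $\Phi_t>\Phi_\mu$. If the drift is $0$, then
$[r](a)$ has mean $[t](a)$ and positive variance under $\mu$. So its second moment exceeds
$([t](a))^2$, and again $\Phi_t>\Phi_\mu$.

Now let $D$ be elementary, with $L,\lambda,\kappa$ as in (E2). For $r\in\Supp(\mu)$ let
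$\delta_r=[r]-[t]$, so that $[D[r]]-[D[t]]=L(\delta_r)$. If $(t,\mu)$ is neutral, then so is
$(D[t],D[\mu])$. Otherwise, all $\delta_r$ vanish above $a$. As $\lambda$ is strictly
increasing, $L(\delta_r)$ vanishes above $\lambda(a)$ and has the coefficient
$\kappa(a)\delta_r(a)$ at $\lambda(a)$. Hence, $(D[t],D[\mu])$ is not neutral, and its drift is
the drift of $(t,\mu)$ multiplied by $\kappa(a)>0$.

Every context is a composition of elementary ones. Therefore, a neutral pair satisfies both
$t\succsim\mu$ and $\mu\succsim t$, a drift of at most $0$ implies $t\succ\mu$, and a positive
drift implies $\mu\succ t$.

\medskip\noindent
\textbf{3. (S1) and (S2) hold.}
Let $\delta=[D[t]]-[t]$, so that $[D[D[t]]]-[D[t]]=L(\delta)$. Consider the pairs $(t,D[t])$ and
$(D[t],\{1-p:t,\ p:D[D[t]]\})$ for $\half<p<1$. If $\delta=0$, then both are neutral. Otherwise,
let $a=\lead(\delta)$ and $c=\delta(a)$. By (E1), the first pair has the drift $c>0$. The second
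pair has the drift $p\,\kappa(a)\,c$ if $\lambda(a)>a$, and $(p\,\kappa(a)-(1-p))\,c$ if
$\lambda(a)=a$. Both numbers are positive, because $\kappa(a)\ge1$ in the latter case. So the
claim follows from Step~2. \qed
\end{proof}

\begin{proof}[of Cor.~\ref{cor:poly}]
Let $A$ be a singleton and $[t]=\Pol(t)\ge0$. Every elementary context acts as $x\mapsto cx+w$
with $c\ge1$ and $w\ge0$, so the valuation is expansive. Every ground instance of a rule is not
neutral and has drift at most $0$. Now apply Lemma~\ref{lem:valuation} and Thm.~\ref{thm:main}.
\qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:lift}]
Let $A$ be the set of ground terms over $\Gamma$, ordered by $>$. Since $>$ is total, monotonic,
and well founded, we have $B[a]>a$ for every context $B\ne\square$ over $\Gamma$. Call a vector
\emph{proper} if it is non-zero and has no negative coefficient. If $v_1,\ldots,v_n\in\IR[A]$ are
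proper and $\gamma\in\Gamma$, then $\gamma(v_1,\ldots,v_n)$ is proper, and by monotonicity,
\begin{equation}\label{eq:lead}
\lead(\gamma(v_1,\ldots,v_n))=\gamma(\lead(v_1),\ldots,\lead(v_n)).
\end{equation}
In particular, $[t]$ is a proper vector in $\IR[A]$ for every $t\in\TT$.

\medskip\noindent
\textbf{1. The valuation is expansive.}
Let $D=f(t_1,\ldots,\square,\ldots,t_n)$ with the hole at position $i$. The terms in $[f]$ are
linear and $x_i$ occurs in at least one of them. So substituting $[t_j]$ for $x_j$ for all
$j\ne i$ and expanding gives
\[
[D[t]]=L([t])+w\qquad\text{with}\qquad L(a)=\sum_m e_m B_m[a].
\]
Here, the sum is finite and non-empty, all $e_m$ are positive, the $B_m$ are contexts over
$\Gamma$, and $w$ has no negative coefficient. Thus, $\lambda(a)=\max_mB_m[a]$ is strictly
increasing and $\kappa(a)>0$.

If some $B_m$ differs from $\square$, then $\lambda(a)>a$ for all $a$. This gives (E2). It also
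gives (E1), since $[D[t]]$ is proper and $\lead([D[t]])\ge\lambda(\lead([t]))>\lead([t])$.
Otherwise, $x_i$ occurs in no non-variable term of $[f]$. By Def.~\ref{def:terminterp}, $L$ is
then the multiplication by some $c\ge1$, and (E2) holds. Moreover, $[D[t]]-[t]=(c-1)[t]+w$ has no
negative coefficient, which gives (E1).

\medskip\noindent
\textbf{2. Ground instances.}
Let $\sigma$ be a ground substitution, and let $\hat\sigma(x)=\lead([x\sigma])$. For
$u\in\TT(\Gamma,\VV)$, let $h(u)\in\IR[A]$ result from replacing every occurrence of every variable
$x$ by $[x\sigma]$ and expanding. Extend $h$ linearly. By multilinearity, $h$ commutes with the
symbols of $\Gamma$. So induction on $t$ gives $h([t])=[t\sigma]$ for all $t\in\TT(\Sigma,\VV)$. By
\eqref{eq:lead} and induction on $u$, the vector $h(u)$ is proper and $\lead(h(u))=u\hat\sigma$.
This also holds if $u$ is not linear. Let $\kappa_u>0$ be the leading coefficient of $h(u)$.

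\medskip\noindent
\textbf{3. The drift of a rule.}
For every rule of $\R$ and every $j$, we now have
\[
[r_j\sigma]-[\ell\sigma]=\sum_{u\text{ changing}}\bigl([r_j](u)-[\ell](u)\bigr)\cdot h(u).
\]
Let $a$ be the greatest of the terms $u\hat\sigma$ for changing $u$, and let $G\ne\varnothing$ be
the set of changing terms $u$ with $u\hat\sigma=a$. As $>$ is closed under substitutions,
$G\subseteq U$. The vector $[r_j\sigma]-[\ell\sigma]$ vanishes above $a$, and its coefficient at
$a$ is
\[
\Delta_j=\sum_{u\in G}\kappa_u\cdot\bigl([r_j](u)-[\ell](u)\bigr).
\]
By Condition (1), we have $\sum_jp_j\Delta_j\le0$. If Condition (1) is strict for some $u\in G$,
then this sum is negative, and so some $\Delta_j$ is negative. Otherwise, Condition (2) provides a
$j$ with $\Delta_j<0$. In both cases, the instance of the rule is not neutral and its drift is
$\sum_jp_j\Delta_j\le0$. So the order of Lemma~\ref{lem:valuation} strictly orients all rules, and
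$\R$ is AST by Thm.~\ref{thm:main}. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:dp}]
Whether a step is possible depends only on the term without its annotations. So any tree of steps
with $\PP$ can be replayed with the corresponding ADPs of $\PP'$, and vice versa.

\medskip\noindent
\textbf{Completeness.}
Replaying a chain tree of $\PP'$ with $\PP$ only adds annotations. The result is a chain tree of
$\PP$ with the same shape and probabilities. Hence, if $\PP$ is iAST, then so is $\PP'$.

\medskip\noindent
\textbf{Soundness.}
Consider a chain tree of $\PP$ whose infinite paths have positive probability. Along a path, we
refer to an occurrence of an annotation as a \emph{call}. A call is present in the start term or is
created by an annotated step. It keeps its position until it is \emph{executed} by a step at this
position, or erased. It is erased by a step strictly above it, or by a step with a false flag
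strictly below it. The calls created by its execution are its \emph{children}, and each child
corresponds to a pair in $\dps(\PP)$.

On an infinite path, infinitely many calls are executed. The calls form a finitely branching forest
with finitely many roots, which has an infinite branch by K\"onig's lemma. Every call on this branch
is executed. So between its creation and its execution, the subterm at its position is only changed
by innermost steps strictly below it that have a true flag. Therefore, the branch yields an innermost
chain, and by assumption it eventually avoids $\QQ$.

For a call $e$, define its \emph{heirs} to be $e$ itself and all descendants of $e$ that are reached
without using a pair from $\QQ$. We have shown that on every infinite path, some call has infinitely
many executed heirs. There are countably many nodes $v$ and each $t_v$ contains finitely many calls.
So we can fix $v$ and a call $e$ in $t_v$ such that the set $H$ of paths through $v$ on which $e$ has
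infinitely many executed heirs has positive probability.

Take the subtree rooted at $v$, erase all annotations of $t_v$ except $e$, and replay the steps with
$\PP'$. By induction on the depth, the calls in the new tree are exactly the heirs of $e$. So the
paths of $H$ have infinitely many annotated steps in the new tree. Let $\varepsilon>0$ be their
probability there. Choose $n_1<n_2<\cdots$ such that the paths of $H$ with fewer than $k$ annotated
steps among their first $n_k$ steps have probability at most $\varepsilon/2^{k+1}$. For every
$k\ge1$, cut the tree at all nodes of depth $n_k$ that are reached with fewer than $k$ annotated
steps. Every remaining infinite path has infinitely many annotated steps, so we obtain a chain tree
of $\PP'$. Its infinite paths have probability at least
$\varepsilon-\sum_{k\ge1}\varepsilon/2^{k+1}=\varepsilon/2$. Hence, $\PP'$ is not iAST.

\medskip\noindent
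\textbf{Reduction pairs.}
In a classical reduction pair, $\gtrsim$ is a quasi-order that is closed under function symbols and
substitutions, and $>$ is well founded, closed under substitutions, and compatible with $\gtrsim$. If
$\np(\PP)\cup\dps(\PP)\subseteq{\gtrsim}$, then a chain with infinitely many pairs from
$\dps(\PP)\cap{>}$ would give an infinite $>$-descending sequence. So this set is a valid choice for
$\QQ$. \qed
\end{proof}

\end{document}
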